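\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
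\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The weighted regularity problem for block operators]
{A characterization of the solvability of the weighted regularity problem for block elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L=-\divv(A\nabla)$ be uniformly elliptic in $\R^n$ with complex bounded measurable coefficients. For each $1<p<\infty$ and each weight $w\in A_p$ we give necessary and sufficient conditions for the solvability of the regularity problem for $L-\partial_t^2$ with data in $L^p(w)$. Solvability is equivalent to the bound $\norm{\sqrt Lf}_{L^p(w)}\lesssim\norm{\nabla f}_{L^p(w)}$, and also to a pair of interior estimates for null solutions of $L$ and $L^*$. As a consequence, the upper endpoint $q_+(L)/s_w$ in the theorem of Chen, Martell and Prisuelos-Arribas can be raised to the critical exponent $\widehat p_+(L)$ of the heat semigroup, under a weaker assumption on the weight, and solvability fails from that exponent on. Without weights, this replaces the endpoint $q_+(L)$ of Mayboroda and of Auscher and Egert by $p_+(L)$, which is exact for every operator. The necessity rests on a Runge approximation theorem that is uniform in the coefficients.
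\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For block elliptic operators in the upper half-space, the $L^2$ regularity problem is closely tied to the Kato square root estimate, proved in \cite{AHLMT02}. Other exponents were treated by Mayboroda \cite{May10}. Chen, Martell and Prisuelos-Arribas \cite{CMP} extended her result to Muckenhoupt weights and, together with Auscher, to degenerate operators \cite{ACMP}. Auscher and Egert \cite{AE23} developed a well-posedness theory for block systems in unweighted spaces. In all these works the range of exponents is limited from above by the $L^p$ theory of the \emph{gradient} of the heat semigroup or of the resolvent. We show that this limitation does not belong to the problem, and we determine when the problem is solvable.

Let $n\ge1$ and let $A$ be an $n\times n$ matrix of complex measurable functions on $\R^n$ such that, for some $0<\lambda\le\Lambda<\infty$,
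\[
\operatorname{Re}A(x)\xi\cdot\bar\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|,\qquad \xi\in\mathbb C^n,\ \text{a.e. }x\in\R^n.
\]
We put
\[
L:=-\divv(A\nabla),\qquad \bA:=\begin{pmatrix}A&0\\0&1\end{pmatrix},\qquad
\bL:=-\divv_{x,t}(\bA\nabla_{x,t})=L-\partial_t^2 .
\]
For $f\in L^2(\R^n)$, the function $u_f(x,t):=e^{-t\sqrt L}f(x)$ is a weak solution of $\bL u=0$ in $\R^{n+1}_+$ and tends to $f$ in $L^2(\R^n)$ as $t\to0^+$. Fix $0<\kappa<1$, write $D((y,t),r)$ for balls in $\R^{n+1}$, and set
\[
\Ncal F(x):=\sup_{|x-y|<\kappa t}\Big(\fint_{D((y,t),\kappa t)}|F|^2\Big)^{\frac12}.
\]
Following \cite{CMP}, the problem $(R_p^w)$ is called \emph{solvable} if
\begin{equation}\label{eq:R}
\norm{\Ncal(\nabla_{x,t}u_f)}_{L^p(w)}\le C\norm{\nabla f}_{L^p(w)},\qquad f\in\mathcal S .
\end{equation}
When $w\equiv1$ we write $(R_p)$.

We use the standard classes of weights $A_p$ and $RH_s$. For $w\in A_\infty$ let
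\[
r_w:=\inf\{r:w\in A_r\},\quad s_w:=\inf\{s:w\in RH_{s'}\},\quad \Wcal_w(p_0,q_0):=\Big(p_0r_w,\frac{q_0}{s_w}\Big).
\]
Let $(p_-(L),p_+(L))$ and $(q_-(L),q_+(L))$ be the largest open subintervals of $(1,\infty)$ on which $\{e^{-tL}\}_{t>0}$ and $\{\sqrt t\nabla e^{-tL}\}_{t>0}$, respectively, are uniformly bounded on $L^p(\R^n)$. Put $q_*:=\frac{nq}{n+q}$, and $q^*:=\frac{nq}{n-q}$ if $q<n$, $q^*:=\infty$ otherwise. By \cite{Au07}, $q_-(L)=p_-(L)$ and $p_+(L)\ge q_+(L)^*$. Moreover $(p_-(L),p_+(L))$ equals $(1,\infty)$ if $n\le2$ or $A$ is real, and it contains $[\frac{2n}{n+2},\frac{2n}{n-2}]$ if $n\ge3$. In contrast, for $n\ge2$ the number $q_+(L)>2$ can be arbitrarily close to $2$, even for real $A$.

If $\Wcal_w(p_-(L),p_+(L))$ is not empty, it is contained in a largest open interval $(\widehat p_-(L),\widehat p_+(L))$ on which the heat semigroup is uniformly bounded on $L^p(w)$, or equivalently satisfies weighted off-diagonal estimates on balls. The analogous exponent $\widehat q_-(L)$ for the gradient, when defined, equals $\widehat p_-(L)$. See \cite[Proposition 5.9]{AMII07}. The result to be improved reads as follows.

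\begin{theorem}[\cite{CMP}]\label{thm:CMP}
Suppose that $w\in A_\infty$ and $\Wcal_w(q_-(L),q_+(L))\ne\emptyset$. Then $(R_p^w)$ is solvable for
$\max\big\{r_w,\frac{nr_w\widehat p_-(L)}{nr_w+\widehat p_-(L)}\big\}<p<\frac{q_+(L)}{s_w}$.
\end{theorem}

For uniformly elliptic operators, the range in \cite{ACMP} is contained in this one. For $w\equiv1$ the upper endpoint is $q_+(L)$, as in \cite[Theorem 4.1]{May10} and \cite[Theorem 1.2]{AE23}.

Our conditions involve only null solutions in $\R^n$. Define
\[
I_0h(x):=|h(x)|,\qquad I_1h(x):=\int_{\R^n}\frac{|h(y)|}{|x-y|^{n-1}}\,dy .
\]

\begin{definition}
Let $\gamma\in\{0,1\}$, $1<s<\infty$ and $\mu\in A_s$. We write $L\in\Hcal_\gamma(s,\mu)$ if there is $C$ such that, for every cube $Q$, with side length $\ell(Q)$, and every weak solution $v\in L^2(3Q)$ of $Lv=0$ in $3Q$,
\[
\Big(\frac1{\mu(Q)}\int_Q I_\gamma(v\one_Q)^s\,d\mu\Big)^{\frac1s}\le C\,\ell(Q)^\gamma\Big(\fint_{3Q}|v|^2\,dx\Big)^{\frac12}.
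\]
\end{definition}

Thus $\Hcal_0$ is a weighted reverse H\"older inequality for the solutions themselves, not for their gradients. The condition $\Hcal_1$ asks for one derivative less. Here is our main result.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $w\in A_p$ and $\sigma:=w^{1-p'}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(R_p^w)$ is solvable for $\bL$.
\item[(b)] $\norm{\sqrt Lf}_{L^p(w)}\le C\norm{\nabla f}_{L^p(w)}$ for all $f\in C_c^\infty(\R^n)$.
\item[(c)] $L\in\Hcal_0(p,w)$ and $L^*\in\Hcal_1(p',\sigma)$.
\end{enumerate}
\end{theorem}

No relation between $L$ and $w$ is assumed. In terms of the critical exponents we obtain the next result.

\begin{theorem}\label{thm:range}
Let $w\in A_\infty$.
\begin{enumerate}
\item[(i)] Suppose that $\Wcal_w(p_-(L),p_+(L))\ne\emptyset$ and
$\max\big\{r_w,\frac{nr_w\widehat p_-(L)}{nr_w+\widehat p_-(L)}\big\}<p<\infty$. Then
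\[
(R_p^w)\text{ is solvable}\quad\Longleftrightarrow\quad p<\widehat p_+(L).
\]
\item[(ii)] With no further assumption on $w$, $(R_p^w)$ is solvable whenever
\[
r_w\max\{1,p_-(L)_*\}<p<p_+(L)/s_w .
\]
\item[(iii)] The exponents $p\in(r_w,\infty)$ for which $(R_p^w)$ is solvable form an open interval, possibly empty.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem \ref{thm:CMP}, and its hypothesis on $w$ is weaker. Since $\widehat p_+(L)\ge p_+(L)/s_w\ge q_+(L)^*/s_w$, the range is strictly larger whenever $q_+(L)<\infty$. The new upper endpoint is exact for each pair $(L,w)$. In particular,
\begin{equation}\label{eq:unweighted}
\text{for }p>\max\{1,p_-(L)_*\},\qquad (R_p)\text{ is solvable}\iff p<p_+(L).
\end{equation}
If $n\le4$ then $p_-(L)_*<1$, so \eqref{eq:unweighted} covers all $1<p<\infty$.

By Theorem \ref{thm:main}, the same is true of the unweighted inequality (b). Its validity for $\max\{1,p_-(L)_*\}<p<p_+(L)$ is due to Auscher \cite{Au07}, who also showed that $p_+(L)$ is best possible ``in some sense''. We know of no earlier proof that (b) fails for every $L$ and every finite $p\ge p_+(L)$.

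\begin{remark}
If $n\le2$, or if $A$ is real, then $(R_p^w)$ is solvable for all $1<p<\infty$ and all $w\in A_p$. For real coefficients and $w\equiv1$ we claim no novelty; compare \cite{DHP} and the discussion of block operators in \cite{DP}. If $n\ge3$ and $w(x)=|x|^\alpha$, then $r_w=\max\{1,1+\frac\alpha n\}$ and $s_w=\max\{1,\frac n{n+\alpha}\}$. Hence (ii) gives $(R_2^w)$ for every $L$ when $-2\le\alpha\le4$ and $\alpha<n$. With the same general bounds on the critical exponents, Theorem \ref{thm:CMP} gives $0\le\alpha\le2$. For individual operators, Theorem \ref{thm:main} can also lower the left endpoint; see Remark \ref{rem:lower}. As in \cite{CMP}, we do not consider uniqueness, or weights outside $A_p$.
\end{remark}

Both equivalences in Theorem \ref{thm:main} have precedents. Auscher and Mourgoglou \cite{AMo} reduced unweighted solvability to a one-sided Rellich inequality, which is what (b) is, under De Giorgi type assumptions. Reverse H\"older characterizations were found by Shen \cite{Sh} for Riesz transforms, and by Kilty and Shen \cite{KS} for the regularity problem for constant coefficient systems on Lipschitz domains; see also \cite{ABE}. Those conditions are on gradients of solutions.

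The implication (c)$\Rightarrow$(a) is proved by real variable arguments from the $L^2$ theory, with no use of adapted Hardy spaces. For (b)$\Rightarrow$(c), observe that if $Lv=0$ then $t\,v(x)$ is a local solution for $\bL$ with zero boundary values and normal derivative $v$. However, (b) speaks only of global solutions, and we have no maximum principle with which to localize it. We approximate instead. Given $\beta>0$ and a cube $Q$, let $\Ucal(Q)$ be the space of weak solutions of $\bL U=0$ in $Q\times\R$ that are odd in $t$ and satisfy
\[
\norm{U}_Q^2:=\ell(Q)^{-n-3}\iint_{Q\times\R}|U|^2e^{-6\beta|t|/\ell(Q)}\,dx\,dt<\infty .
\]
If $f\in C_c^\infty(\R^n)$ vanishes on $Q$, the odd extension of $u_f$, still called $u_f$, is in $\Ucal(Q)$.

\begin{theorem}\label{thm:runge}
There is $\beta=\beta(n,\lambda,\Lambda)\in(0,1)$ with the following property. For every $\eps>0$ there is $\rho=\rho(\eps,n,\lambda,\Lambda)>3$ such that, for every cube $Q$ and every $U\in\Ucal(9Q)$ with $\norm{U}_{9Q}\le1$, some $f\in C_c^\infty(\rho Q\setminus\overline{3Q})$ satisfies
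\[
\norm{\nabla f}_\infty\le\rho\qquad\text{and}\qquad\norm{U-u_f}_{3Q}\le\eps .
\]
\end{theorem}

The duality between approximation and unique continuation goes back to Lax \cite{Lax} and Malgrange \cite{Mal}. See \cite{RS} for quantitative versions and \cite{GSU} for fractional powers of the Laplacian. With measurable coefficients there is no unique continuation in $x$. We replace it by analyticity in $t$ and exponential decay in cylinders. The error $U-u_f$ is again an odd solution, and this is what allows us to absorb it when Theorem \ref{thm:runge} is applied.

Section \ref{sec:prelim} collects the tools we need, including a self-improvement property of $\Hcal_\gamma$. Theorems \ref{thm:runge}, \ref{thm:main} and \ref{thm:range} are proved in Sections \ref{sec:runge}, \ref{sec:main} and \ref{sec:range}, respectively.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

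Implicit constants may depend on $n,\lambda,\Lambda,\kappa$, the exponents, the weights and the constants in the hypotheses, but never on cubes or functions. Cubes are open, with sides parallel to the axes. We write $\Dcal_k(Q)$ for the family of dyadic subcubes of $Q$ with side length $2^{-k}\ell(Q)$, and $\Dcal(Q):=\bigcup_{k\ge0}\Dcal_k(Q)$. Cubes in $\R^{n+1}$ are denoted by
\[
\Box(Q,t):=Q\times\big(t-\tfrac12\ell(Q),t+\tfrac12\ell(Q)\big),\qquad\Box(Q):=\Box(Q,0).
\]
For $0<s<\infty$ and a weight $\mu$ we set
\[
\av{h}{s,E,\mu}:=\Big(\frac1{\mu(E)}\int_E|h|^sd\mu\Big)^{\frac1s},\qquad
\Mcal^\mu_sh(x):=\sup_{Q\ni x}\av{h}{s,Q,\mu}.
\]
We omit $\mu$ for Lebesgue measure, and $\Mcal:=\Mcal_1$. Weights in $A_\infty$ are doubling, so $\Mcal_s^\mu$ is of weak type $(s,s)$ with respect to $\mu$ and bounded on $L^p(\mu)$ for $p>s$. If $w\in A_r$, $r>1$, then $\Mcal$ is bounded on $L^r(w)$ and the $L^r(w)$ Poincar\'e inequality holds on cubes. By H\"older's inequality,
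\begin{equation}\label{eq:weights}
\av{h}{s/r,Q}\lesssim\av{h}{s,Q,w}\ \text{ if }w\in A_r,\qquad
\av{h}{s/r,Q,w}\lesssim\av{h}{s,Q}\ \text{ if }w\in RH_{r'}.
\end{equation}

We abbreviate $Tf:=\Ncal(\nabla_{x,t}u_f)$. The domain of $\sqrt L$ is $W^{1,2}(\R^n)$, and for $f\in W^{1,2}(\R^n)$, $h\in L^2(\R^n)$,
\begin{equation}\label{eq:L2}
\norm{\sqrt Lf}_2\approx\norm{\nabla f}_2,\qquad\norm{Tf}_2\lesssim\norm{\nabla f}_2,\qquad\norm{\Ncal u_h}_2\lesssim\norm h_2 .
\end{equation}
See \cite{AHLMT02}, and \cite[Theorems 1.1 and 1.2]{AE23} with $p=2$. The same holds for $L^*$. For $0<s\le2$ we also have
\begin{equation}\label{eq:box}
\av{F}{s,Q\times(0,\ell(Q))}\lesssim\av{\Ncal F}{s,3Q}.
\end{equation}
To see this, integrate $\fint_{D((x,t),\kappa t)}|F|^s\le\Ncal F(x)^s$ over $3Q\times(0,2\ell(Q))$ and use Fubini's theorem.

Solutions are always weak solutions in $W^{1,2}_{\rm loc}$. For a cube or ball $E$ let
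\[
[v]_E:=\sup\Big\{\Big|\fint_Ev\phi\Big|:\ \phi\in C_c^\infty(E),\ \diam(E)\norm{\nabla\phi}_\infty\le1\Big\}\le\av{v}{1,E}.
\]

\begin{lemma}\label{lem:local}
Fix $a>1$ and $s>0$.
\begin{enumerate}
\item[(i)] Let $E\subset\R^d$ be a cube or a ball, and let $v$ be a null solution in $aE$ of a uniformly elliptic operator in divergence form. Then
$\av{v}{2,E}\lesssim[v]_{aE}$ and $\av{\nabla v}{2,E}\lesssim\av{\nabla v}{s,aE}$.
\item[(ii)] Let $\bL U=0$ in $\Box(aQ,t_0)$ and $\ell:=\ell(Q)$. For every $k\ge0$, $\partial_t^kU$ is a solution, $L(\partial_t^kU(\cdot,t))=\partial_t^{k+2}U(\cdot,t)$ on each slice, and
\[
\Big\langle\sup_{|t-t_0|<\ell/2}\big(|\partial_t^kU|+\ell\,|\nabla_{x,t}\partial_t^kU|\big)\Big\rangle_{2,Q}
\le C^{k+1}k!\,\ell^{-k}\av{U}{2,\Box(aQ,t_0)} .
\]
\end{enumerate}
The constants depend only on $a$, $s$, the dimension and the ellipticity constants.
\end{lemma}

\begin{proof}
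(i) Let $\diam E=1$ and $1\le a_1<a_2\le\frac{1+a}2$. Compare $v$ with its mollification at scale $h=c(a_2-a_1)$. If $c$ is small, Caccioppoli's inequality gives
\begin{align*}
\norm v_{L^2(a_1E)}&\le Ch^{-d-1}[v]_{aE}+Ch\norm{\nabla v}_{L^2(\frac{a_1+a_2}2E)}\\
&\le C'(a_2-a_1)^{-d-1}[v]_{aE}+\tfrac12\norm v_{L^2(a_2E)}.
\end{align*}
The usual iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} removes the last term. The gradient estimate holds for some $s<2$ by the inequalities of Caccioppoli and Sobolev--Poincar\'e, and then for all $s>0$ by \cite[Theorem 2]{IN}.

(ii) Since $\bA$ does not depend on $t$, difference quotients show that $\partial_t^kU$ is a solution. Apply Caccioppoli's inequality $k+2$ times, on nested cubes with gaps comparable to $\ell/(k+2)$, and then the one-dimensional Sobolev inequality in $t$. This gives the estimate, as $(k+2)^{k+2}\le C^{k+1}k!$. In particular $U$ is smooth in $t$ with values in $W^{1,2}_{\rm loc}$, so the equation holds on slices.
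\end{proof}

Because of the block structure, a solution with zero trace on an open part of $\R^n\times\{0\}$, and of class $W^{1,2}$ near it, extends across it as a solution by odd reflection. This applies to $u_f-c$ if $f\in W^{1,2}(\R^n)$ equals the constant $c$ on an open set.

Let $\dot W_0$ be the Hilbert space of functions $\psi$ with $\nabla_{x,t}\psi\in L^2(\R^{n+1}_+)$ and zero trace. It contains $C_c^\infty(\R^{n+1}_+)$ as a dense subspace, and
\begin{equation}\label{eq:slice}
\norm{\psi(\cdot,t)}_{L^2(\R^n)}\le t^{1/2}\norm{\partial_t\psi}_{L^2(\R^{n+1}_+)}.
\end{equation}
Double integrals without a domain are over $\R^{n+1}_+$.

\begin{lemma}\label{lem:green}
Let $f$ be Lipschitz with compact support, and let $\zeta\in C_c^\infty(-a,a)$ with $\zeta(0)=1$. Then $\psi:=u_f-f(x)\zeta(t)$ is in $\dot W_0$. If $Z\in\dot W_0$ and its odd extension solves $\bL^*Z=0$ near $\supp f\times[-a,a]$, then
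\[
\iint\bA\nabla_{x,t}\psi\cdot\overline{\nabla_{x,t}Z}=\int_{\R^n}f\;\overline{\partial_tZ(\cdot,0)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L2}, $\norm{\nabla_{x,t}u_f(\cdot,t)}_2\lesssim\min\{\norm{\nabla f}_2,t^{-1}\norm f_2\}$. Hence $\psi\in\dot W_0$, and by density $u_f$ contributes nothing to the left-hand side. By the equation on slices, the remaining term equals
$-\iint f\,\big(\zeta\,\overline{\partial_t^2Z}+\zeta'\,\overline{\partial_tZ}\big)$. Now integrate in $t$.
\end{proof}

We need the Calder\'on--Zygmund decomposition for Sobolev functions of \cite{Au07}, in its weighted form.

\begin{lemma}[{\cite[Proposition 9.1 and its proof]{AMI07}}]\label{lem:CZ}
Let $r>1$, $w\in A_r$, $f\in C_c^\infty(\R^n)$, $\alpha>0$ and $\Omega:=\{\Mcal_r^w(\nabla f)>\alpha\}$. There are cubes $Q_i\subset\Omega$ with bounded overlap, and Lipschitz functions $g$ and $b_i$, such that $f=g+\sum_ib_i$ in $W^{1,2}(\R^n)$ and
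\[
\norm{\nabla g}_\infty\lesssim\alpha,\qquad\supp b_i\subset\overline{Q_i},\qquad\av{\nabla b_i}{r,Q_i,w}\lesssim\alpha .
\]
\end{lemma}

In the construction $b_i=(f-c_i)\chi_i$, where $c_i$ is an average of $f$ on $Q_i$ and $\{\chi_i\}$ is a Whitney partition of unity on the bounded set $\Omega$. The series converges in $W^{1,2}$ because $|b_i|+|\nabla b_i|\lesssim\norm f_\infty+\norm{\nabla f}_\infty$.

We next show that $\Hcal_\gamma$ improves itself, both in the exponent and in the class of functions it applies to. The proof combines Gehring's argument with a Campanato type iteration. It is an averaged counterpart of the passage from elliptic to parabolic regularity in \cite{Au96}. With $\gamma$ fixed, put
\[
a_Q(v):=\ell(Q)^\gamma\av{v}{2,3Q},\qquad P_Qv:=\sup_{R\in\Dcal(Q)}a_R(v)\one_R .
\]

\begin{proposition}\label{prop:improve}
Let $\gamma\in\{0,1\}$, $1<s<\infty$ and $\mu\in A_s$. The following are equivalent.
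\begin{enumerate}
\item[(i)] $L\in\Hcal_\gamma(s,\mu)$.
\item[(ii)] $\av{P_Qv}{s,Q,\mu}\lesssim a_Q(v)$ for all cubes $Q$ and all solutions $v\in L^2(3Q)$ of $Lv=0$.
\item[(iii)] There is $q>s$ such that
\[
\av{I_\gamma(v_0\one_Q)}{q,Q,\mu}\lesssim\sum_{j=0}^n\ell(Q)^{2j}a_Q(v_j)
\]
for all cubes $Q$ and all $v_0,\dots,v_n\in L^2(3Q)\cap W^{1,2}_{\rm loc}(3Q)$ with $Lv_j=v_{j+1}$ in $3Q$ for $0\le j<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (iii) implies (i). Assume (i). If $R\in\Dcal_k(Q)$ with $k<3$, then $a_R(v)\lesssim a_Q(v)$. If $Q'\in\Dcal_3(Q)$ and $R\in\Dcal(Q')$, then $4R\subset4Q'$, and Lemma \ref{lem:local} gives
\[
a_R(v)\lesssim\ell(R)^\gamma\av{v}{1,4R}\lesssim\av{I_\gamma(v\one_{4Q'})}{1,4R}.
\]
Thus $P_{Q'}v\lesssim\Mcal(\one_{4Q'}I_\gamma(v\one_{4Q'}))$. Since $12Q'\subset3Q$, we may apply (i) on $4Q'$. The boundedness of $\Mcal$ on $L^s(\mu)$ and doubling then yield (ii).

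It remains to derive (iii) from (ii).

\medskip
\noindent\textbf{Step 1:} \emph{higher integrability.} Let $Lv=0$ in $3Q$ and $P:=P_Qv$. For $\alpha>a_Q(v)$, the set $\{P>\alpha\}$ is the union of the maximal cubes $R\in\Dcal(Q)$ with $a_R(v)>\alpha$. On such a cube $P=P_Rv$, and comparison with the parent gives $a_R(v)\lesssim\alpha$. Applying (ii) on each $R$,
\[
\int_{\{P>\alpha\}}P^s\,d\mu\le C\alpha^s\mu(\{P>\alpha\}).
\]
The same holds for $P_m:=\min\{P,m\}$. Multiplying by $\delta\alpha^{\delta-1}$ and integrating over $\alpha>a_Q(v)$, we get
\[
\int_QP_m^{s+\delta}d\mu\le a_Q(v)^\delta\int_QP^sd\mu+C\delta\int_QP_m^{s+\delta}d\mu .
\]
Fix $\delta>0$ with $C\delta\le\frac12$ and let $m\to\infty$. Then $\av{P_Qv}{s+\delta,Q,\mu}\lesssim a_Q(v)$.

\medskip
\noindent\textbf{Step 2:} \emph{decay.} Let $o_R(v):=a_R(v)$ if $\gamma=1$, and $o_R(v):=\inf_{c\in\mathbb C}a_R(v-c)$ if $\gamma=0$. Put
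\[
X_kv:=\sum_{R\in\Dcal_k(Q)}a_R(v)\one_R,\qquad Y_kv:=\sum_{R\in\Dcal_k(Q)}o_R(v)\one_R .
\]
Let $Lv=0$ in $3Q$. Step 1, applied to $v-c$ when $\gamma=0$, gives $\av{Y_kv}{s+\delta,Q,\mu}\lesssim o_Q(v)$. We also have $\av{Y_kv}{2,Q}\lesssim2^{-k}o_Q(v)$. For $\gamma=1$ this follows from the bounded overlap of the cubes $3R$. For $\gamma=0$ and $k\ge1$, use in addition Poincar\'e's inequality on $3R\subset2Q$ and Caccioppoli's inequality. By \eqref{eq:weights}, $\av{Y_kv}{s_0,Q,\mu}\lesssim2^{-k}o_Q(v)$ for some $s_0\in(0,1)$. Set $q:=s+\delta/2$. By H\"older's inequality there is $\theta\in(0,\frac12)$ such that
\begin{equation}\label{eq:decay}
\av{Y_kv}{q,Q,\mu}\lesssim2^{-2\theta k}o_Q(v),\qquad k\ge0 .
\end{equation}

\medskip
\noindent\textbf{Step 3:} \emph{iteration.} Let $v_0,\dots,v_n$ be as in (iii). After rescaling and normalizing, assume that $\ell(Q)=1$ and $\sum_ja_Q(v_j)=1$. Write $\norm\cdot$ for $\av{\cdot}{q,Q,\mu}$. Given $j<n$ and $R\in\Dcal_k(Q)$, let $z\in W_0^{1,2}(3R)$ solve $Lz=v_{j+1}$. Then $a_R(z)\lesssim4^{-k}a_R(v_{j+1})$, and $v_j-z$ is a null solution in $3R$. By \eqref{eq:decay} on the cube $R$, for every $m\ge1$,
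\[
\av{Y_{k+m}v_j}{q,R,\mu}\le C2^{-2\theta m}o_R(v_j)+C_m4^{-k}a_R(v_{j+1}).
\]
Fix $m$ with $C2^{-\theta m}\le1$. Summing over $R$ with Minkowski's inequality,
\[
\norm{Y_{k+m}v_j}\le2^{-\theta m}\norm{Y_kv_j}+C_m4^{-k}\norm{X_kv_{j+1}} .
\]
Since $\norm{Y_kv_j}\lesssim1$ for $k<m$, it follows that
\begin{equation}\label{eq:rec}
\norm{Y_kv_j}\lesssim2^{-\theta k}+\sum_{i=0}^k2^{-\theta(k-i)}4^{-i}\norm{X_iv_{j+1}} .
\end{equation}
Moreover $X_kv_j\lesssim1+\sum_{i\le k}Y_iv_j$. This is trivial for $\gamma=1$, and follows by telescoping the averages for $\gamma=0$.

We claim that $\norm{X_kv_j}\lesssim2^{jk}$ for $1\le j\le n$. For $j=n$ this holds because $X_kv_n\le2^{kn/2}$. If it holds for $j+1$, where $j\ge1$, then \eqref{eq:rec} gives $\norm{Y_kv_j}\lesssim2^{(j-1)k}$, and so $\norm{X_kv_j}\lesssim(k+1)2^{(j-1)k}\lesssim2^{jk}$. This proves the claim.

Using the case $j=1$ in \eqref{eq:rec}, we find $\norm{Y_kv_0}\lesssim2^{-\theta k}$. Finally,
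$I_\gamma(v_0\one_Q)\lesssim1+\sum_{k\ge0}Y_kv_0$ a.e. in $Q$. For $\gamma=0$ this follows from Lebesgue's differentiation theorem, and for $\gamma=1$ by splitting the integral into dyadic annuli. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:slices}
Let $1<p<\infty$, $w\in A_p$ and $\sigma=w^{1-p'}$.
\begin{enumerate}
\item[(i)] If $L\in\Hcal_0(p,w)$, there is $q>p$ such that, whenever $\bL U=0$ in $\Box(4Q,t)$,
\begin{equation}\label{eq:E0}
\av{U(\cdot,t)}{q,Q,w}\lesssim\av{U}{2,\Box(4Q,t)} .
\end{equation}
\item[(ii)] If $L^*\in\Hcal_1(p',\sigma)$, there is $r\in(1,p)$ with $w\in A_r$ such that, whenever $\bL^*U=0$ in $\Box(4Q,t)$ and $b$ is Lipschitz with support in $\overline Q$,
\begin{equation}\label{eq:E1}
\fint_Q|b|\,|U(\cdot,t)|\,dx\lesssim\ell(Q)\av{\nabla b}{r,Q,w}\av{U}{2,\Box(4Q,t)} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:improve}(iii) to $v_j:=\partial_t^{2j}U(\cdot,t)$ and use Lemma \ref{lem:local}(ii). This proves (i). In case (ii) it gives $q_1>p'$ such that $J:=I_1(U(\cdot,t)\one_Q)$ satisfies $\av{J}{q_1,Q,\sigma}\lesssim\ell(Q)\av{U}{2,\Box(4Q,t)}$.

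For $r<p$ close to $p$, define $q_2$ and $\vartheta$ by $\frac1r+\frac1{q_1}+\frac1{q_2}=1$ and $\frac\vartheta{q_2}=\frac{p-1}r-\frac1{q_1}$. Then $\vartheta\to1^+$ as $r\to p^-$, so we can choose $r$ with $w\in A_r$ and $\sigma\in RH_\vartheta$. Since $|b|\lesssim I_1(\nabla b)$, Fubini's theorem and H\"older's inequality bound the left-hand side of \eqref{eq:E1} by a constant times
\begin{align*}
\fint_Q|\nabla b|\,J
&\le\Big(\fint_Q|\nabla b|^rw\Big)^{\frac1r}\Big(\fint_QJ^{q_1}\sigma\Big)^{\frac1{q_1}}\Big(\fint_Q\sigma^\vartheta\Big)^{\frac1{q_2}}\\
&\lesssim\av{\nabla b}{r,Q,w}\av{J}{q_1,Q,\sigma}\Big(\fint_Qw\Big)^{\frac1r}\Big(\fint_Q\sigma\Big)^{\frac{p-1}r}.
\end{align*}
The product of the last two factors is bounded because $w\in A_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:runge}}\label{sec:runge}

Unless stated otherwise, constants in this section depend only on $n,\lambda,\Lambda$. The value of $\beta$ is fixed in Step 2. Translations and dilations preserve the ellipticity constants, so we may take $Q$ to be the unit cube centered at the origin.

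Suppose that the conclusion fails for some $\eps>0$. Then for each $j\ge4$ there are an operator $L_j$, with constants $\lambda,\Lambda$, and an odd solution $U_j$ for $\bL_j$ with $\norm{U_j}_{9Q}\le1$, such that $\norm{U_j-u_{j,f}}_{3Q}>\eps$ for all $f$ in
\[
\mathcal C_j:=\{f\in C_c^\infty(jQ\setminus\overline{3Q}):\norm{\nabla f}_\infty\le j\}.
\]
Here $u_{j,f}:=e^{-t\sqrt{L_j}}f$. The set $\mathcal C_j$ is convex and balanced. The Hahn--Banach theorem in $L^2(3Q\times(0,\infty),e^{-2\beta t}dx\,dt)$ gives functions $F_j$, vanishing outside $3Q\times(0,\infty)$, such that $\iint|F_j|^2e^{2\beta t}=1$ and
\begin{equation}\label{eq:HB}
c\,\eps+\sup_{f\in\mathcal C_j}\Big|\iint u_{j,f}\overline{F_j}\Big|\le\Big|\iint U_j\overline{F_j}\Big|\le C .
\end{equation}
By \eqref{eq:slice} and the Lax--Milgram lemma there is $Z_j\in\dot W_0$ with
\begin{equation}\label{eq:Z}
\iint\bA_j\nabla_{x,t}\psi\cdot\overline{\nabla_{x,t}Z_j}=\iint\psi\,\overline{F_j},\qquad\psi\in\dot W_0 .
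\end{equation}
It satisfies $\norm{\nabla_{x,t}Z_j}_2\le C$ and $\norm{Z_j(\cdot,t)}_2\le Ct^{1/2}$. Its odd extension solves $\bL_j^*Z_j=0$ in $O\times\R$, where $O:=\R^n\setminus\overline{3Q}$.

\medskip
\noindent\textbf{Step 1:} \emph{$Z_j\to0$ in $W^{1,2}_{\rm loc}(O\times\R)$.}
Let $z_{j,k}:=\partial_t^kZ_j(\cdot,0)$ on $O$. By Lemma \ref{lem:local}(ii), for each $k$ the sequence $(z_{j,k})_j$ is bounded in $W^{1,2}_{\rm loc}(O)$, and $L_j^*z_{j,k}=z_{j,k+2}$. Also $z_{j,k}=0$ for even $k$.

For $0\ne f\in C_c^\infty(O)$, Lemma \ref{lem:green} and \eqref{eq:Z} give $\iint u_{j,f}\overline{F_j}=\int f\,\overline{z_{j,1}}$. Since $jf/\norm{\nabla f}_\infty\in\mathcal C_j$ for large $j$, \eqref{eq:HB} shows that $z_{j,1}\to0$ as distributions on $O$.

Suppose that $z_{j,k}\to0$ as distributions. By Rellich's theorem the convergence holds in $L^2_{\rm loc}(O)$. For real $\varphi\in C_c^\infty(O)$, Caccioppoli's inequality gives
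\[
\int\varphi^2|\nabla z_{j,k}|^2\le C\int|\nabla\varphi|^2|z_{j,k}|^2+C\int\varphi^2|z_{j,k}|\,|z_{j,k+2}|\longrightarrow0 .
\]
Hence $z_{j,k+2}=L_j^*z_{j,k}\to0$ as distributions. By induction, $z_{j,k}\to0$ in $L^2_{\rm loc}(O)$ for every $k$.

Let $Q'$ be a cube with $2Q'\subset O$ and let $\varphi\in L^2(Q')$. By Lemma \ref{lem:local}(ii), the functions $t\mapsto\int_{Q'}Z_j(\cdot,t)\varphi$ extend holomorphically to a strip $|\operatorname{Im}t|<c\,\ell(Q')$, where they are locally bounded uniformly in $j$. Each of their Taylor coefficients at $0$ tends to zero. By Montel's theorem they tend to zero locally uniformly. Thus $Z_j\to0$ as distributions on $O\times\R$. Rellich's theorem and Caccioppoli's inequality complete this step.

\medskip
\noindent\textbf{Step 2:} \emph{decay along the cylinder.}
Fix $\eta\in C_c^\infty(8Q)$ with $0\le\eta\le1$ and $\eta=1$ on $4Q$, so that $\supp\nabla\eta\subset O$. Given $\tau\ge1$, let
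\[
\omega(t):=e^{\beta(\tau-|t-\tau|)}\le e^{\beta t},\qquad\phi(x,t):=\eta(x)\omega(t).
\]
Take $\psi=\phi^2Z_j$ in \eqref{eq:Z}, and apply Poincar\'e's inequality to $\eta Z_j(\cdot,t)\in W_0^{1,2}(8Q)$. Since $|\nabla_{x,t}\phi|^2=\omega^2|\nabla\eta|^2+\beta^2\phi^2$, we obtain
\begin{multline*}
\iint\phi^2\big(|Z_j|^2+|\nabla_{x,t}Z_j|^2\big)\\
\le C_0\iint\big(\omega^2|\nabla\eta|^2+\beta^2\phi^2\big)|Z_j|^2+C_0\iint\phi^2|Z_j|\,|F_j|,
\end{multline*}
where $C_0=C_0(n,\lambda,\Lambda)\ge1$ and all the integrals are finite. We fix $\beta$ by $C_0\beta^2=\frac14$. Using Young's inequality and $\iint\phi^2|F_j|^2\le1$, we get
\[
\iint\phi^2\big(|Z_j|^2+|\nabla_{x,t}Z_j|^2\big)\le C+C\iint\omega^2|\nabla\eta|^2|Z_j|^2 .
\]
For fixed $\tau$ the last integral tends to zero as $j\to\infty$. This follows from Step 1, the bound $\norm{Z_j(\cdot,t)}_2\le Ct^{1/2}$ and the exponential decay of $\omega$. Therefore, with $C$ independent of $\tau$,
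\begin{equation}\label{eq:Zdecay}
\limsup_{j\to\infty}\int_\tau^{\tau+1}\!\!\int_{\R^n}\eta^2\big(|Z_j|^2+|\partial_tZ_j|^2\big)\le Ce^{-2\beta\tau}.
\end{equation}

\medskip
\noindent\textbf{Step 3:} \emph{conclusion.}
Let $\zeta(t)$ equal $1$ for $t\le\tau$, vanish for $t\ge\tau+1$, and be affine in between. Test \eqref{eq:Z} with $\eta\zeta U_j$, test the equation of $U_j$ with $\eta\zeta Z_j$, and subtract. Both test functions vanish at $t=0$, and we find
\begin{multline*}
\iint\zeta U_j\overline{F_j}
=\iint\zeta\big(U_j\,A_j\nabla\eta\cdot\overline{\nabla Z_j}-\overline{Z_j}\,A_j\nabla U_j\cdot\nabla\eta\big)\\
+\iint\eta\zeta'\big(U_j\overline{\partial_tZ_j}-\overline{Z_j}\,\partial_tU_j\big).
\end{multline*}
By Caccioppoli's inequality, $\norm{U_j}_{W^{1,2}(8Q\times(t,t+1))}\le Ce^{\beta t/3}$ for $t\ge0$. So the first integral on the right tends to zero by Step 1. By \eqref{eq:Zdecay}, the upper limit of the modulus of the second is at most $Ce^{-2\beta\tau/3}$. The Cauchy--Schwarz inequality also gives $\iint_{t>\tau}|U_j||F_j|\le Ce^{-2\beta\tau/3}$. In view of \eqref{eq:HB}, $c\,\eps\le Ce^{-2\beta\tau/3}$ for all $\tau\ge1$, which is impossible. \qed

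\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem follows from two propositions. The first is proved in Section \ref{sec:suff}.

\begin{proposition}\label{prop:suff}
Let $1<r<q<\infty$ and $w\in A_r$. Assume that \eqref{eq:E0} and \eqref{eq:E1} hold for all $Q$, $t$, $U$ and $b$ as in Lemma \ref{lem:slices}. Then $(R_p^w)$ is solvable for every $p\in(r,q)$.
\end{proposition}

The second, proved in Section \ref{sec:nec}, involves the truncated maximal functions
\[
\Gcal^\gamma_{Q,k}v:=\max_{0\le i\le k}\ \sum_{R\in\Dcal_i(Q)}\ell(R)^\gamma[v]_{4R}\one_R .
\]

\begin{proposition}\label{prop:nec}
Let $\gamma\in\{0,1\}$, $1<s<\infty$ and $\mu\in A_s$. Assume that for each $\rho>3$ there is $C_\rho$ such that
\begin{equation}\label{eq:hypnec}
\av{\Gcal^\gamma_{Q,k}(\sqrt Lf)}{s,Q,\mu}\le C_\rho\,\ell(Q)^\gamma\norm{\nabla f}_\infty
\end{equation}
for all cubes $Q$, all $k\ge0$ and all $f\in C_c^\infty(\rho Q)$. Then $L\in\Hcal_\gamma(s,\mu)$.
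\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:slices} and Proposition \ref{prop:suff} show that (c) implies (a).

Let $f\in C_c^\infty(\R^n)$. Since $\partial_tu_f(\cdot,t)\to-\sqrt Lf$ in $L^2(\R^n)$ as $t\to0^+$, the averages of $\partial_tu_f$ over $D((x,t),\kappa t)$ have the same limit in $L^2(dx)$. Passing to a subsequence, $|\sqrt Lf|\le Tf$ a.e. Thus (a) implies (b).

Assume (b), and let $f\in C_c^\infty(\rho Q)$. We have $\Gcal^0_{Q,k}(\sqrt Lf)\le\Mcal(\sqrt Lf)$ and
\[
\norm{\Mcal(\sqrt Lf)}_{L^p(w)}\lesssim\norm{\nabla f}_\infty\,w(\rho Q)^{1/p}.
\]
By doubling, \eqref{eq:hypnec} holds with $(\gamma,s,\mu)=(0,p,w)$. Hence $L\in\Hcal_0(p,w)$. Next, for $\phi\in C_c^\infty(\R^n)$,
\[
\Big|\int\phi\;\overline{\sqrt{L^*}f}\Big|=\Big|\int\sqrt L\phi\;\bar f\Big|\lesssim\norm{\nabla\phi}_{L^p(w)}\norm f_{L^{p'}(\sigma)} .
\]
By the Hahn--Banach theorem, $\sqrt{L^*}f=\divv\Phi$ for a vector field $\Phi$ with
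\[
\norm\Phi_{L^{p'}(\sigma)}\lesssim\norm f_{L^{p'}(\sigma)}\lesssim\rho\,\ell(Q)\norm{\nabla f}_\infty\,\sigma(\rho Q)^{1/p'} .
\]
Integration by parts gives $\Gcal^1_{Q,k}(\divv\Phi)\le\Mcal\Phi$. As $\sigma\in A_{p'}$, \eqref{eq:hypnec} holds for $L^*$ with $(\gamma,s,\mu)=(1,p',\sigma)$. Hence $L^*\in\Hcal_1(p',\sigma)$, and (c) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}\label{sec:suff}

We first estimate $T$ on data supported in a cube, and then on data that are constant near a cube. For the former we use the splitting technique of \cite{DM,BK,Au07}, as in \cite{CMP}, but with the Poisson semigroup. For a cube $Q$ let
\[
\mathcal B_Q:=\big(I-e^{-3\ell(Q)\sqrt L}\big)^n,\qquad
\mathcal A_Q:=I-\mathcal B_Q=\sum_{k=1}^nc_k\,e^{-3k\ell(Q)\sqrt L}.
\]
By \eqref{eq:weights} we can fix $\eps\in(0,1)$ such that $\av{h}{\eps,Q,w}\lesssim\av{h}{1/2,Q}$ for all $h$ and $Q$.

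\begin{claim}\label{claim:1}
There is $K=K(n,\kappa)$ such that, for every Lipschitz function $b$ supported in $\overline Q$,
\[
\int_{\R^n\setminus KQ}T(\mathcal B_Qb)\,dx\lesssim|Q|\,\av{\nabla b}{r,Q,w}.
\]
\end{claim}

\begin{claim}\label{claim:2}
If $f\in C_c^\infty(Q)$, then $\av{Tf}{\eps,Q,w}\lesssim\av{\nabla f}{r,Q,w}$.
\end{claim}

\begin{claim}\label{claim:3}
If $f\in C_c^\infty(\R^n)$ is constant on $30Q$, then $\av{Tf}{q,Q,w}\lesssim\av{Tf}{\eps,90Q,w}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:1}]
After rescaling and normalizing, $Q$ is the unit cube centered at the origin and $\av{\nabla b}{r,Q,w}=1$. We first show that
\begin{equation}\label{eq:energy}
\iint_{\R^{n+1}_+\setminus\Box(4Q)}|\nabla_{x,t}u_b|^2\lesssim1 .
\end{equation}
Let $H\in L^2(\R^{n+1}_+;\mathbb C^{n+1})$ have norm one and vanish in $\Box(4Q)$. Let $Z\in\dot W_0$ satisfy
\[
\iint\bA\nabla_{x,t}\psi\cdot\overline{\nabla_{x,t}Z}=\iint\nabla_{x,t}\psi\cdot\overline H,\qquad\psi\in\dot W_0.
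\]
Then $\norm{\nabla_{x,t}Z}_2\lesssim1$, and the odd extension of $Z$ solves $\bL^*Z=0$ in $\Box(4Q)$. Lemma \ref{lem:green} with $a=1$, and \eqref{eq:E1} applied to $\partial_tZ$, give
\[
\Big|\iint\nabla_{x,t}u_b\cdot\overline H\Big|=\Big|\int b\;\overline{\partial_tZ(\cdot,0)}\Big|\lesssim\av{\partial_tZ}{2,\Box(4Q)}\lesssim1 .
\]
This proves \eqref{eq:energy}.

The odd extension $U$ of $u_b$ is a solution off $\overline Q\times\{0\}$. For $\varrho$ larger than a dimensional constant, let
\[
G_\varrho(z):=\sup\big\{|\nabla_{x,t}\partial_t^nU(z,t)|:\ t\in\R,\ |(z,t)|\ge\varrho\big\}.
\]
Cover $\{|(z,t)|\ge\varrho\}$ by cubes from a grid of side $c\varrho$, with $c$ so small that their doubles miss $\Box(4Q)$. Apply Lemma \ref{lem:local}(ii) to $\partial_tU$ on each of them, square, and sum. By \eqref{eq:energy}, $\norm{G_\varrho}_2\lesssim\varrho^{-n-1/2}$. Also,
\[
u_{\mathcal B_Qb}(z,t)=(-1)^n\int_{[0,3]^n}\partial_t^nU(z,t+s_1+\dots+s_n)\,ds_1\cdots ds_n .
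\]
Every point $(z,s)$ of a ball used in the definition of $\Ncal F(x)$ satisfies $|z-x|\le\frac{2\kappa}{1-\kappa}s$, and hence $|(z,s)|\ge c_\kappa|x|$. So for $\varrho$ large and $|x|\ge\varrho$ we have $T(\mathcal B_Qb)(x)\lesssim\Mcal_2(G_{c_\kappa\varrho})(x)$. By Kolmogorov's inequality,
\[
\int_{\varrho\le|x|<2\varrho}T(\mathcal B_Qb)\,dx\lesssim\varrho^{n/2}\norm{G_{c_\kappa\varrho}}_2\lesssim\varrho^{-(n+1)/2}.
\]
It remains to sum over dyadic $\varrho$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:2}]
Let $\av{\nabla f}{r,Q,w}=1$. By the choice of $\eps$, it is enough to find a constant $\alpha_0$ such that
\begin{equation}\label{eq:weak}
|\{Tf>2\alpha\}|\lesssim|Q|/\alpha,\qquad\alpha\ge\alpha_0 .
\end{equation}
Apply Lemma \ref{lem:CZ} at height $\alpha$. A cube that meets both $Q$ and $\R^n\setminus2Q$ has $w$-measure at least $c\,w(Q)$. Hence $\Omega\subset2Q$ if $\alpha_0$ is large enough. Since $w(\Omega)\lesssim\alpha^{-r}w(Q)$, \eqref{eq:weights} gives
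\[
\sum_i|Q_i|\lesssim|\Omega|\lesssim|Q|/\alpha .
\]
By \eqref{eq:weights} again, $\norm{\nabla g}_1\le\norm{\nabla f}_1+\sum_i\norm{\nabla b_i}_1\lesssim|Q|$, so that $\norm{\nabla g}_2^2\lesssim\alpha|Q|$. Choose $J$ such that $\norm{\nabla\sum_{i>J}b_i}_2^2\le\alpha|Q|$, and put $\widetilde b:=\sum_{i\le J}\mathcal A_{Q_i}b_i$.

We estimate $\sqrt L\,\widetilde b$ by duality. Let $\norm h_2=1$, $U:=e^{-t\sqrt{L^*}}h$, $\ell_i:=\ell(Q_i)$ and $1\le k\le n$. Note that $\Box(6Q_i,3k\ell_i)\subset6nQ_i\times(0,6n\ell_i)$. By \eqref{eq:E1}, Caccioppoli's inequality, Lemma \ref{lem:local}(i) and \eqref{eq:box},
\begin{align*}
\Big|\int\sqrt L\,e^{-3k\ell_i\sqrt L}b_i\;\bar h\Big|
&=\Big|\int b_i\;\overline{\partial_tU(\cdot,3k\ell_i)}\Big|
\lesssim\alpha|Q_i|\,\ell_i\av{\partial_tU}{2,\Box(4Q_i,3k\ell_i)}\\
&\lesssim\alpha|Q_i|\av{U}{1,\Box(6Q_i,3k\ell_i)}
\lesssim\alpha\int_{Q_i}\Mcal(\Ncal U)\,dx .
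\end{align*}
Summing and using \eqref{eq:L2}, we get $\norm{\nabla\widetilde b}_2^2\lesssim\alpha^2|\Omega|\lesssim\alpha|Q|$. Altogether,
\[
f=\widetilde g+\sum_{i\le J}\mathcal B_{Q_i}b_i,\qquad\widetilde g\in W^{1,2}(\R^n),\qquad\norm{\nabla\widetilde g}_2^2\lesssim\alpha|Q| .
\]
Chebyshev's inequality, \eqref{eq:L2} and Claim \ref{claim:1} now give
\[
|\{Tf>2\alpha\}|\le\frac{\norm{T\widetilde g}_2^2}{\alpha^2}+\sum_{i\le J}\Big(|KQ_i|+\frac1\alpha\int_{\R^n\setminus KQ_i}T(\mathcal B_{Q_i}b_i)\Big)\lesssim\frac{|Q|}\alpha ,
\]
which is \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:3}]
Let $f=c$ on $30Q$ and $\ell:=\ell(Q)$. The odd extension $U$ of $u_f-c$ is a solution in $30Q\times\R$. Let $x\in Q$, $|x-y|<\kappa t$ and $D:=D((y,t),\kappa t)$.

Suppose that $t\ge\ell$. We have $\av{\nabla_{x,t}U}{2,D}\le Tf$ on the ball $B(y,\kappa t)\subset\R^n$, and $|B(y,\kappa t)\cap3Q|\gtrsim|Q|$. By \eqref{eq:weights} and doubling,
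\[
\av{\nabla_{x,t}U}{2,D}\lesssim\av{Tf}{\eps/r,3Q}\lesssim\av{Tf}{\eps,90Q,w}.
\]

Suppose that $t<\ell$. Here we control the full gradient by the $t$-derivative, a device familiar from \cite{KP}. Let
\[
G:=\sup_{0<s<2\ell}|\partial_tU(\cdot,s)|\lesssim\fint_0^{2\ell}\big(|\partial_tU(\cdot,s)|+\ell\,|\partial_t^2U(\cdot,s)|\big)\,ds .
\]
Then $|U(z,s)|\le s\,G(z)$ on $5Q\times(0,2\ell)$, and this set contains $D((y,t),t)$. By Caccioppoli's inequality and Lemma \ref{lem:local}(i),
\[
\av{\nabla_{x,t}U}{2,D}\lesssim t^{-1}\av{U}{1,D((y,t),t)}\lesssim\Mcal(G\one_{5Q})(x).
\]
As $w\in A_q$, it remains to bound $\av{G}{q,5Q,w}$. Use Minkowski's inequality, \eqref{eq:E0} for $\partial_tU$ and $\partial_t^2U$, and Caccioppoli's inequality. Then use Lemma \ref{lem:local}(i), \eqref{eq:box} and \eqref{eq:weights}. This yields
\[
\av{G}{q,5Q,w}\lesssim\av{\nabla_{x,t}U}{2,\Box(25Q)}\lesssim\av{\nabla_{x,t}U}{\eps/r,\Box(30Q)}\lesssim\av{Tf}{\eps,90Q,w}.\qedhere
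\]
\end{proof}

We finish the proof of Proposition \ref{prop:suff} with a good-$\lambda$ argument of the type in \cite{Sh,Au07,AMI07}. Let $f\in C_c^\infty(\R^n)$, $F:=Tf$ and $G:=\Mcal_r^w(\nabla f)$.

Given a cube $Q$, choose $\eta\in C_c^\infty(90Q)$ with $\eta=1$ on $30Q$ and $|\nabla\eta|\lesssim\ell(Q)^{-1}$. Let $c$ be the $w$-average of $f$ on $90Q$, and put $f_1:=\eta(f-c)$ and $f_2:=f-f_1$. By the weighted Poincar\'e inequality, $\av{\nabla f_1}{r,90Q,w}\lesssim\inf_QG$. We have $F\le Tf_1+Tf_2$ and $Tf_2\le F+Tf_1$, and Claims \ref{claim:2} and \ref{claim:3} give
\begin{equation}\label{eq:split}
\av{Tf_1}{\eps,90Q,w}\lesssim\inf_QG,\qquad
\av{Tf_2}{q,Q,w}\lesssim\av{F}{\eps,90Q,w}+\inf_QG .
\end{equation}

Fix a cube $Q_0\supset\supp f$. Put $m_R:=\av{F}{\eps,270R,w}$ and $F^*:=\sup_{R\in\Dcal(Q_0)}m_R\one_R$. Then $F\le F^*$ a.e. in $Q_0$. By Claim \ref{claim:2} and H\"older's inequality,
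\begin{equation}\label{eq:top}
m_{Q_0}^p\,w(Q_0)\lesssim\norm{\nabla f}_{L^p(w)}^p .
\end{equation}
Let $\alpha>m_{Q_0}$, and let $R\in\Dcal(Q_0)$ be maximal with $m_R>\alpha$. By doubling, $m_{R'}\lesssim\alpha$ if $R'\in\Dcal_k(R)$ with $k<8$. If $k\ge8$, then $270R'\subset3R$. Hence
\[
F^*\le C\alpha+\Mcal_\eps^w(F\one_{3R})\quad\text{on }R .
\]
Let $0<\delta<1$ and let $N$ be large. If $G\le\delta\alpha$ at some point of $R$, then \eqref{eq:split} with $Q=3R$, together with the weak type $(\eps,\eps)$ and strong type $(q,q)$ of $\Mcal^w_\eps$, shows that
$w(R\cap\{F^*>N\alpha\})\lesssim(\delta^\eps+N^{-q})\,w(R)$. Summing over $R$,
\[
w(\{F^*>N\alpha\})\le C(\delta^\eps+N^{-q})\,w(\{F^*>\alpha\})+w(\{G>\delta\alpha\}).
\]
Since $p<q$, we can choose $N$ and then $\delta$ so that $CN^p(\delta^\eps+N^{-q})\le\frac12$. Multiply by $\alpha^{p-1}$ and integrate over $m_{Q_0}<\alpha<m$. The first term on the right can be absorbed, being finite because $w(Q_0)<\infty$. Letting $m\to\infty$, and using \eqref{eq:top} and $p>r$, we obtain
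\[
\int_{Q_0}F^p\,dw\lesssim m_{Q_0}^p\,w(Q_0)+\norm G_{L^p(w)}^p\lesssim\norm{\nabla f}_{L^p(w)}^p .
\]
As $Q_0$ increases to $\R^n$, this gives \eqref{eq:R} for $f\in C_c^\infty(\R^n)$.

If $f\in\mathcal S$, its standard smooth truncations $f_j$ satisfy $\nabla f_j\to\nabla f$ in $L^2(\R^n)$ and in $L^p(w)$. By \eqref{eq:L2}, $Tf_j\to Tf$ in $L^2(\R^n)$, and Fatou's lemma completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:nec}}\label{sec:nec}

Let $\beta$ be as in Theorem \ref{thm:runge}, and write $\dot U:=\partial_tU(\cdot,0)$. For $k\ge0$, let $N_k$ be the least constant such that
\[
\av{\Gcal^\gamma_{Q,k}\dot U}{s,Q,\mu}\le N_k\,\ell(Q)^\gamma\norm U_{9Q}
\]
for all cubes $Q$ and all $U\in\Ucal(9Q)$. By Lemma \ref{lem:local}(ii), $\av{\dot U}{2,4Q}\lesssim\norm U_{9Q}$. Therefore
\begin{equation}\label{eq:crude}
[\dot U]_{4R}\lesssim2^{in/2}\norm U_{9Q},\qquad R\in\Dcal_i(Q),
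\end{equation}
and each $N_k$ is finite. We shall show that $\sup_kN_k<\infty$.

Let $\eps>0$ and $\norm U_{9Q}=1$. Take $\rho$ and $f$ from Theorem \ref{thm:runge}, and put $V:=U-u_f\in\Ucal(3Q)$. Then $\dot U=\dot V-\sqrt Lf$ in $3Q$. If $Q'\in\Dcal_2(Q)$, then $9Q'\subset3Q$, and the exponential weight in $\norm\cdot_{9Q'}$ is at most the one in $\norm\cdot_{3Q}$. Hence $V\in\Ucal(9Q')$ and $\norm V_{9Q'}\le C\eps$. Using \eqref{eq:crude} for $i<2$, we have
\[
\Gcal^\gamma_{Q,k}\dot U\le C\ell(Q)^\gamma+\Gcal^\gamma_{Q',k}\dot V+\Gcal^\gamma_{Q,k}(\sqrt Lf)\quad\text{on }Q'.
\]
Take $L^s(\mu)$ averages. Apply the definition of $N_k$ to $V$ on each $Q'$, and \eqref{eq:hypnec} to the last term. Taking the supremum over $Q$ and $U$, we arrive at
\[
N_k\le C+C\eps N_k+\rho\,C_\rho ,
\]
where $C$ is independent of $k$ and $\eps$. The choice $\eps=1/(2C)$ shows that $\sup_kN_k<\infty$.

Now let $v\in L^2(3Q)$ solve $Lv=0$ in $3Q$, and let $Q'\in\Dcal_2(Q)$. The function $U(x,t):=t\,v(x)$ is in $\Ucal(9Q')$, with $\dot U=v$ and $\norm U_{9Q'}\lesssim\av{v}{2,3Q}$. By Lemma \ref{lem:local}(i), $a_R(v)\lesssim\ell(R)^\gamma[v]_{4R}$ for $R\in\Dcal(Q')$. Monotone convergence therefore gives
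\[
\av{P_{Q'}v}{s,Q',\mu}\lesssim\sup_k\av{\Gcal^\gamma_{Q',k}v}{s,Q',\mu}\lesssim a_Q(v).
\]
Since $P_Qv\le Ca_Q(v)+P_{Q'}v$ on $Q'$, condition (ii) of Proposition \ref{prop:improve} holds. Thus $L\in\Hcal_\gamma(s,\mu)$. \qed

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}

We use the following known sufficient condition for (b). The case $w\equiv1$, where the range is $\max\{1,p_-(L)_*\}<p<p_+(L)$, is from \cite{Au07}.

\begin{theorem}[{\cite[Theorem 6.2]{AMIII06}}]\label{thm:AM}
Suppose that $w\in A_\infty$ and $\Wcal_w(p_-(L),p_+(L))\ne\emptyset$. If
$\max\big\{r_w,\frac{nr_w\widehat p_-(L)}{nr_w+\widehat p_-(L)}\big\}<p<\widehat p_+(L)$, then
$\norm{\sqrt Lf}_{L^p(w)}\lesssim\norm{\nabla f}_{L^p(w)}$ for $f\in\mathcal S$.
\end{theorem}

In all three parts of Theorem \ref{thm:range} we have $p>r_w$, so $w\in A_p$ and Theorem \ref{thm:main} applies.

\medskip
\noindent\textbf{Part (i).} If $p<\widehat p_+(L)$, solvability follows from Theorems \ref{thm:AM} and \ref{thm:main}. Suppose that $(R_p^w)$ is solvable for some $p\ge\widehat p_+(L)$. Then $L\in\Hcal_0(p,w)$, and Proposition \ref{prop:improve}(iii) holds with $\gamma=0$ and some $q>p$. We have $q>\widehat p_+(L)\ge p_+(L)/s_w>r_wp_-(L)$, so there is $p_0\in(p_-(L),2)$ with $w\in A_{q/p_0}$.

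By \cite{Au07}, for $j\ge0$, closed sets $E,F$, and $h$ supported in $E$,
\[
\norm{(tL)^je^{-tL}h}_{L^2(F)}\lesssim t^{-\frac n2(\frac1{p_0}-\frac12)}e^{-c\,d(E,F)^2/t}\norm h_{L^{p_0}(E)} .
\]
Let $h$ be bounded with compact support, and let $\ell(Q)=\sqrt t$. Taking $v_j:=L^je^{-tL}h$ in Proposition \ref{prop:improve}(iii) and splitting $h$ into dyadic annuli around $Q$, we get
\[
\av{e^{-tL}h}{q,Q,w}\lesssim\sum_{j=0}^n\av{(tL)^je^{-tL}h}{2,3Q}\lesssim\inf_Q\Mcal_{p_0}h .
\]
Summing over a grid of such cubes,
\[
\norm{e^{-tL}h}_{L^q(w)}\lesssim\norm{\Mcal_{p_0}h}_{L^q(w)}\lesssim\norm h_{L^q(w)}
\]
uniformly in $t$. By interpolation this forces $q\le\widehat p_+(L)$, a contradiction.

\medskip
\noindent\textbf{Part (ii).} Choose $p_0$ and $p_1$ with
\[
\max\{1,p_-(L)_*\}<p_0<p/r_w,\qquad p\,s_w<p_1<p_+(L).
\]
By Theorem \ref{thm:AM} with $w\equiv1$, the unweighted inequality (b) holds at $p_0$ and at $p_1$. Theorem \ref{thm:main} gives $L\in\Hcal_0(p_1,1)$ and $L^*\in\Hcal_1(p_0',1)$. Now $w\in RH_{(p_1/p)'}\cap A_{p/p_0}$. Since $\sigma^{(p_0'/p')'}=w^{1-(p/p_0)'}$, the $A_{p/p_0}$ condition yields
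\[
\av{\sigma}{(p_0'/p')',Q}\lesssim\av{w}{1,Q}^{1-p'}\le\av{\sigma}{1,Q},
\]
that is, $\sigma\in RH_{(p_0'/p')'}$. By \eqref{eq:weights}, $L\in\Hcal_0(p,w)$ and $L^*\in\Hcal_1(p',\sigma)$. Hence $(R_p^w)$ is solvable.

\medskip
\noindent\textbf{Part (iii).} Suppose that the problem is solvable at $p_1$ and $p_2$, where $r_w<p_1\le p_2$. By Theorem \ref{thm:main} and Lemma \ref{lem:slices}, \eqref{eq:E1} holds for some $r<p_1$ with $w\in A_r$, and \eqref{eq:E0} holds for some $q>p_2$. Proposition \ref{prop:suff} gives solvability on $(r,q)\supset[p_1,p_2]$. \qed

\begin{remark}\label{rem:lower}
The exponent $\max\{1,p_-(L)_*\}$ need not be the true lower endpoint. Let $n\ge4$, write $x=(x',x'')\in\R^3\times\R^{n-3}$, and suppose that $A$ depends only on $x'$. Let $L^*v=0$ in $3Q$, where $Q=Q'\times Q''$ is a unit cube and $\av{v}{2,3Q}=1$. All derivatives of $v$ in $x''$ are solutions. The inequalities of Caccioppoli and Sobolev give $\sup_{x''\in Q''}\norm{v(\cdot,x'')}_{L^6(Q')}\lesssim1$. Hence $\int_{Q\cap B(x,\varrho)}|v|\lesssim\varrho^{n-1/2}$, and $I_1(v\one_Q)\lesssim1$ on $Q$. By scaling, $L^*\in\Hcal_1(s,\mu)$ for all $s$ and $\mu\in A_s$. The condition $L\in\Hcal_0(p,1)$ is trivial for $p\le2$. So Theorem \ref{thm:main} and \eqref{eq:unweighted} show that, for $1<p<\infty$, $(R_p)$ is solvable exactly when $p<p_+(L)$.

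On the other hand, by \cite[Proposition 2.10]{HMM} there is an operator $L_0$ in $\R^3$ with $p_-(L_0)>1$. For $L:=L_0-\Delta_{x''}$ the heat semigroup is a tensor product, so $p_-(L)\ge p_-(L_0)$. Thus $p_-(L)_*>1$ when $n$ is large.
\end{remark}

\end{document}
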